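\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Opn}{\mathcal{O}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\title{On the Failure of Tate's Acyclicity for\\ Uniform Locally Perfectoid Affinoid Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Over every perfectoid field, we construct a non-sheafy uniform Banach algebra whose adic spectrum is covered by three affinoid perfectoid rational subsets. It is a closed subalgebra of the perfectoid Tate algebra in two variables. This answers a question of Scholze negatively in every characteristic. Over an arbitrary non-Archimedean field, we also give an example whose three charts are smooth affinoid surfaces over a larger field. The number of charts and the dimension are optimal: a uniform affinoid ring covered by sheafy rational subsets is sheafy if two of them suffice, or if its dimension is at most one.
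\end{abstract}

\tableofcontents

\section{Introduction}

We fix a field $k$ which is complete for a non-trivial non-Archimedean absolute value. By an affinoid ring we mean a Huber pair $(A,A^+)$ in which $A$ is a complete Tate ring. It is {\it sheafy} if the structure presheaf of $\Spa(A,A^+)$ is a sheaf of topological rings, {\it uniform} if the subring $A^{\circ}$ of power-bounded elements is bounded, and {\it stably uniform} if all its rational localisations are uniform. The last property is called local uniformity in \cite{Mih}. This paper asks whether a uniform ring can fail to be sheafy when it is as good as possible near every point of its spectrum. The following results are the background.

\begin{thm}[\cite{Hub2} Theorem 2.2]
\label{Huber}
An affinoid ring $(A,A^+)$ is sheafy if $A$ is strongly Noetherian.
\end{thm}

\begin{thm}[\cite{Sch1} Theorem 6.3]
\label{Scholze}
A perfectoid affinoid algebra over a perfectoid field is sheafy, and its rational localisations are perfectoid. In particular, it is stably uniform.
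\end{thm}

\begin{thm}[\cite{Mih}, \cite{BV}]
\label{Mihara}
Stable uniformity implies sheafiness. Uniformity does not.
\end{thm}

\begin{thm}[\cite{BV} Corollary 10; see also \cite{Mih}]
\label{char p}
Suppose that $k$ is perfectoid of positive characteristic. A stably uniform affinoid $k$-algebra whose spectrum is covered by affinoid perfectoid rational subsets is perfectoid.
\end{thm}

Birkbeck and Torzewski \cite{BT} have since shown that a uniform sheafy ring need not be stably uniform. On the other hand, Kedlaya and Liu observe in \cite{KL} \S 2.8 that for a ring already known to be sheafy, stable uniformity can be checked on one rational covering. For Theorem \ref{Mihara} to be a local criterion, one would need this observation with ``uniform'' in place of ``sheafy''.

\begin{qst}
\label{question 1}
Is a uniform affinoid ring sheafy if its spectrum is covered by stably uniform rational subsets?
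\end{qst}

Some global hypothesis is needed. Buzzard and Verberkmoes disproved Conjecture 2.16 of \cite{Sch2} by a locally perfectoid ring containing a non-zero nilpotent element which vanishes locally. Uniformity excludes such elements, and they record the following question of Scholze.

\begin{qst}[\cite{BV} \S 4.2]
\label{question 2}
Is a uniform affinoid algebra over a perfectoid field perfectoid if its spectrum is covered by affinoid perfectoid rational subsets?
\end{qst}

Both questions have negative answers. Our main result, Theorem \ref{main}, gives for every $k$ and every prime $p$ a closed subalgebra
\[
  k\{x,y\} \subset A \subsetneq k\{x^{1/p^{\infty}},y^{1/p^{\infty}}\}
\]
which has the same adic spectrum as the ambient algebra, and the same rational localisations on the three members of the covering generated by $x$, $x-\varpi$ and $y$. Here $\varpi \in k$ satisfies $0<|\varpi|<1$. The function $y^{1/p}$ is a section on each member, but does not belong to $A$. So $A$ is uniform and not sheafy, and Question \ref{question 2} has a negative answer over every perfectoid field (Corollary \ref{answer}). This strengthens the negative half of Theorem \ref{Mihara}, and shows that ``stably'' cannot be deleted from Theorem \ref{char p}. A shorter construction, Theorem \ref{Noetherian example}, gives for every $k$ a non-sheafy uniform Banach $k$-algebra covered by three smooth affinoid surfaces over an extension of $k$. Thus none of the criteria in Theorems \ref{Huber}, \ref{Scholze} and \ref{Mihara} may be applied chart by chart, even to a uniform ring.

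We also prove that the main example is as small as possible. It is shown in \cite{Mih} and \cite{BV} that a uniform ring satisfies Tate's acyclicity for a covering $\{|f| \leq 1\} \cup \{|f| \geq 1\}$. Theorem \ref{acyclicity} extends this to every covering by two rational subsets. We deduce that Question \ref{question 1} has an affirmative answer for coverings with two members (Theorem \ref{two charts}), and for all coverings in dimension at most one (Corollary \ref{dimension one}). In positive characteristic, the same follows for Question \ref{question 2} (Corollary \ref{threshold}).

\section{Preliminaries}

We write $O_k$ for the valuation ring of $k$ and $\tilde{k}$ for its residue field, and fix $\varpi \in k$ with $0<|\varpi|<1$. For a Tate ring which is not given as a $k$-algebra, $\varpi$ stands for any topologically nilpotent unit. Braces denote Tate algebras. Polynomial rings carry the Gauss norm.

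\subsection{Rational Localisations}

Let $(A,A^+)$ be an affinoid ring and $X = \Spa(A,A^+)$. A finite family $f = (f_i)_i$ generating the unit ideal of $A$ and a member $g$ of it define the rational subset
\[
  U = X(f/g) = \{ \xi \in X \mid |f_i(\xi)| \leq |g(\xi)| \text{ for all } i \}.
\]
We abbreviate $(\Opn_X(U),\Opn_X^+(U))$ to $(A_U,A_U^+)$, and call $U$ sheafy or stably uniform if this pair is so. We use the following standard facts (\cite{Hub1} Lemma 3.3, \cite{Hub2} \S 1, Lemma 2.4 and Lemma 2.6).

\begin{itemize}
\item For a ring of definition $A_0 \ni \varpi$, the ring $A_U$ is the separated completion of $A[1/g]$ with respect to the subgroups $\varpi^n A_0[f/g]$. The ring $A_U^+$ is the smallest open integrally closed subring containing the image of $A^+[f/g]$.
\item The map $\Spa(A_U,A_U^+) \to U$ is a homeomorphism. It identifies rational subsets and the rings attached to them.
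\item The ring $A^+$ consists of the elements bounded by $1$ on $X$. Elements of $A$ with no common zero on $X$ generate the unit ideal.
\item Every open covering of $X$ is refined by one of the form $(X(f/f_i))_i$.
\item A continuous surjective linear map of complete metrisable $A$-modules is open.
\end{itemize}

An {\it embedding} means a homeomorphism onto the image. An embedding of complete groups has closed image.

\begin{lmm}
\label{embedding}
If $A$ is uniform, then $A \to \prod_i A_{U_i}$ is an embedding for every finite rational covering $(U_i)_i$ of $X$.
\end{lmm}

\begin{proof}
The preimage of the open subgroup $\prod_i \varpi^n A_{U_i}^+$ is $\varpi^n A^+$. Since $A^+$ is bounded, these preimages form a basis of neighbourhoods of $0$.
\end{proof}

\subsection{Locally Full Subalgebras}
\label{Locally Full}

Let $P$ be a Banach $k$-algebra with multiplicative norm which contains $k\{x,y\}$ isometrically, and let $A \subset P$ be a closed subalgebra containing $k\{x,y\}$. Then $P^{\circ}$ and $A^{\circ} = A \cap P^{\circ}$ are the closed unit balls, so both rings are uniform. Put
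\[
  X = \Spa(A,A^{\circ}), \qquad Y = \Spa(P,P^{\circ}), \qquad \Gamma = (x,\ x-\varpi,\ y).
\]
For $g \in \Gamma$, put $X_g = X(\Gamma/g)$ and $Y_g = Y(\Gamma/g)$. These three subsets cover $X$ and $Y$ respectively. Note that $\varpi/g \in O_k[\Gamma/g]$. To each $g \in \Gamma$ we attach a {\it companion} $h \in \Gamma$ and a {\it centre} $c \in \{0,\varpi\}$ by the list
\[
  (g,h,c) = (x,y,0), \quad (x-\varpi,y,\varpi), \quad (y,x,0).
\]
In each case $\{g,h\} = \{x-c,y\}$.

\begin{dfn}
The subalgebra $A$ is {\it locally full} in $P$ if $(A_{X_g},A_{X_g}^+) \to (P_{Y_g},P_{Y_g}^+)$ is an isomorphism of affinoid rings for each $g \in \Gamma$.
\end{dfn}

\begin{lmm}
\label{criterion}
The subalgebra $A$ is locally full if the following hold in $P[1/g]$ for each $g \in \Gamma$:
\begin{itemize}
\item[(i)] $P^{\circ} \subset A^{\circ}[\Gamma/g] + \varpi P^{\circ}[\Gamma/g]$.
\item[(ii)] $A[1/g] \cap P^{\circ}[\Gamma/g] = A^{\circ}[\Gamma/g]$.
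\end{itemize}
\end{lmm}

\begin{proof}
Modulo $\varpi$, the inclusion $A^{\circ}[\Gamma/g] \subset P^{\circ}[\Gamma/g]$ is surjective by (i) and injective by (ii). Neither ring has $\varpi$-torsion, so their $\varpi$-adic completions agree. It remains to invert $\varpi$ and to take integral closures.
\end{proof}

\begin{lmm}
\label{not sheafy}
If $A$ is locally full in $P$, then $Y \to X$ is a homeomorphism. If moreover $A \neq P$, then the \v{C}ech complex
\begin{equation}
\label{Cech}
  0 \to A \to \prod_{g \in \Gamma} A_{X_g} \to \prod_{g,g' \in \Gamma} A_{X_g \cap X_{g'}}
\end{equation}
is not exact at $\prod_g A_{X_g}$, and hence $(A,A^{\circ})$ is not sheafy.
\end{lmm}

\begin{proof}
The preimage of $X_g$ is $Y_g$, and $Y_g \to X_g$ is a homeomorphism. This proves the first assertion. Since $X_g \cap X_{g'}$ is rational in $X_g$, we also have $A_{X_g \cap X_{g'}} = P_{Y_g \cap Y_{g'}}$. An element $s \in P \setminus A$ therefore defines a cocycle in (\ref{Cech}). If this cocycle came from $a \in A$, then Lemma \ref{embedding} for $P$ would give $s = a$.
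\end{proof}

\section{Locality of Stable Uniformity}

We answer Question \ref{question 1} by an explicit example with three charts in \S \ref{Negative 1}, and show in \S \ref{Affirmative 1} that no example has two.

\subsection{Negative Facts}
\label{Negative 1}

Let $K$ be the completion of the rational function field $k(t_{i,j} \mid i,j \geq 1)$ for the Gauss valuation, and put $P = K\{x,y\}$. Consider the Banach $P$-module
\[
  E = K\{x^{\pm 1},y^{\pm 1}\} \big/ \left( K\{x,y^{\pm 1}\} + K\{x^{\pm 1},y\} \right),
\]
and write $E^{\circ}$ for its closed unit ball. None of the three rings in this formula changes when $x$ is replaced by $x - \varpi$. Hence for each $g \in \Gamma$ with companion $h$, the elements $g^{-i}h^{-j}$ with $i,j \geq 1$ form an orthonormal basis of $E$ over $K$. It follows that $g^N e \to 0$ as $N \to \infty$ for every $e \in E$, and that the elements killed by a power of $g$ are dense in $E$.

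There is a unique continuous $k$-derivation $D \colon P \to E$ with
\[
  D(x) = D(y) = 0, \qquad D(t_{i,j}) = x^{-i}y^{-j}.
\]
Indeed, the inequality $\|D(b)\| \leq \|b\|$ holds for polynomials in the $t_{i,j}$, and then for rational functions by the quotient rule. So $D$ extends by continuity to $K$ and to $P$.

\begin{thm}
\label{Noetherian example}
The uniform Banach $k$-algebra $A = \ker D$ is locally full in $K\{x,y\}$, and $(A,A^{\circ})$ is not sheafy. The three rings $A_{X_g}$ are smooth $K$-affinoid algebras of dimension two. In particular, they are strongly Noetherian and stably uniform.
\end{thm}

\begin{proof}
We first show that $D(P^{\circ}) = E^{\circ}$. For $\kappa \in K^{\circ}$, we have
\[
  D(x^N t_{i+N,j} \kappa) = \kappa x^{-i}y^{-j} + t_{i+N,j} x^N D(\kappa),
\]
and the last term tends to $0$ as $N \to \infty$. Thus $E^{\circ} = D(P^{\circ}) + \varpi E^{\circ}$, and the claim follows by successive approximation.

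Fix $g \in \Gamma$ with companion $h$, and put $C = P^{\circ} \cap A[1/g]$. This is the set of $b \in P^{\circ}$ such that $D(b)$ is killed by a power of $g$. It is dense in $P^{\circ}$. Indeed, given $b \in P^{\circ}$ and $n \geq 0$, the claim provides $b' \in P^{\circ}$ such that $D(b) - \varpi^n D(b')$ is killed by a power of $g$.

Next we show that $C \subset A^{\circ}[\Gamma/g]$. Let $\theta \colon E \to E$ be the $K$-linear isometry sending $g^{-i}h^{-j}$ to $g^{-i}h^{-j-1}$. It satisfies $h\theta = \mathrm{id}$ and $g\theta = \theta g$. Let $b \in P^{\circ}$ with $g^N D(b) = 0$, and choose $w \in P^{\circ}$ with $D(w) = -\theta^N D(b)$. Then $D$ kills both $b + h^N w$ and $g^N w$, so that
\begin{equation}
\label{identity}
  b = (b + h^N w) - (h/g)^N (g^N w) \in A^{\circ}[\Gamma/g].
\end{equation}

Condition (i) of Lemma \ref{criterion} now follows from the density of $C$. For (ii), let $u \in A[1/g] \cap P^{\circ}[\Gamma/g]$, and express $u$ as a polynomial of degree at most $n$ in $\Gamma/g$ with coefficients in $P^{\circ}$. Approximating the coefficients modulo $\varpi^n$ by elements of $C$, we obtain $u = u' + (\varpi/g)^n b$ with $u' \in A^{\circ}[\Gamma/g]$ and $b \in P^{\circ}$. This equation forces $b \in A[1/g]$. Hence $b \in C$ and $u \in A^{\circ}[\Gamma/g]$.

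Thus $A$ is locally full. As $t_{1,1} \notin A$, Lemma \ref{not sheafy} shows that it is not sheafy. The $Y_g$ are non-empty rational subdomains of the bidisc over $K$. Their rational localisations are reduced $K$-affinoid algebras, hence uniform (\cite{BGR} Corollary 7.3.2/10 and Theorem 6.2.4/1).
\end{proof}

\subsection{Affirmative Facts}
\label{Affirmative 1}

In this subsection, $(A,A^+)$ is an arbitrary affinoid ring with spectrum $X$. The first lemma uses the classical method of proving acyclicity through the cohomology of a blow-up.

\begin{lmm}
\label{open}
Suppose that $X = X(f/g) \cup X(f'/g')$. Then there are a ring of definition $A_0 \ni \varpi$ and an $N \geq 0$ such that
\[
  \varpi^N A_0[f/g,f'/g'] \subset A_0[f/g] + A_0[f'/g'],
\]
where the three rings are formed in $A[1/(gg')]$.
\end{lmm}

\begin{proof}
After scaling by a power of $\varpi$, the families $f$ and $f'$ lie in $A^+$. The elements $g$ and $g'$ have no common zero on $X$. So each of the families $f$, $f'$ and $(g,g')$ generates an ideal of $A^+$ containing a power of $\varpi$. For a subring $R \subset A^+$ containing $\varpi$, $f$ and $f'$, put
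\[
  R_{i,j} = R[f/f_i,\ f'/f'_j] \subset A[1/(f_i f'_j)].
\]

We claim that for $R = A^+$, the elements $g/f_i$ and $g'/f'_j$ generate the unit ideal of $R_{i,j}$. Suppose that a prime $\mathfrak{n}$ contains both. It contains $g$ and $g'$, and hence $\varpi$. Take a minimal prime $\mathfrak{p} \subset \mathfrak{n}$. Since $\varpi$ is not a zero divisor, $\varpi \notin \mathfrak{p}$. Choose a valuation ring $V$ dominating $(R_{i,j}/\mathfrak{p})_{\mathfrak{n}}$, and put $V' = V/\bigcap_n \varpi^n V$. This is a $\varpi$-adically separated valuation ring in which $\varpi \neq 0$. The map $A = A^+[1/\varpi] \to V'[1/\varpi]$ therefore defines a point $\xi \in X$. Both $f_i$ and $f'_j$ divide a power of $\varpi$ in $R_{i,j}$, so they do not vanish at $\xi$. We get $|g(\xi)| < |f_i(\xi)|$ and $|g'(\xi)| < |f'_j(\xi)|$, contrary to the hypothesis. This proves the claim.

The claim amounts to finitely many equations. So it holds for some finitely generated, hence Noetherian, subring $R \subset A^+$, and we may assume that the ideals $I = (f)$ and $I' = (f')$ of $R$ contain a power of $\varpi$. Let $Z$ be the blow-up of $\Spec R$ along $II'$. Its charts are the $\Spec R_{i,j}$, and it maps to the blow-ups along $I$ and along $I'$. Let $Z_1$ and $Z_2$ be the preimages of the charts $\Spec R[f/g]$ and $\Spec R[f'/g']$. Then $Z_1 \cap Z_2 = \Spec R[f/g,f'/g']$, and the claim says that $Z = Z_1 \cup Z_2$. We have the Mayer--Vietoris sequence
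\[
  H^0(Z_1,\Opn_Z) \oplus H^0(Z_2,\Opn_Z) \to R[f/g,f'/g'] \to H^1(Z,\Opn_Z).
\]
The morphisms $Z \to \Spec R$, $Z_1 \to \Spec R[f/g]$ and $Z_2 \to \Spec R[f'/g']$ are proper, and become isomorphisms when $\varpi$ is inverted. By the finiteness of coherent cohomology, one power of $\varpi$ kills $H^1(Z,\Opn_Z)$ and the cokernels of $R[f/g] \to H^0(Z_1,\Opn_Z)$ and $R[f'/g'] \to H^0(Z_2,\Opn_Z)$. This gives the required inclusion with $R$ in place of $A_0$. Since $R$ is generated by finitely many power-bounded elements, it lies in a ring of definition $A_0$. Taking $A_0$-spans finishes the proof.
\end{proof}

\begin{thm}[Tate's Acyclicity for Two Subsets]
\label{acyclicity}
Suppose that $A$ is uniform. For any rational subsets $U$ and $U'$ covering $X$, the following sequence is exact:
\[
  0 \to A \to A_U \times A_{U'} \to A_{U \cap U'} \to 0.
\]
\end{thm}

\begin{proof}
Write $U = X(f/g)$ and $U' = X(f'/g')$. Since $g$ and $g'$ generate the unit ideal, the sequence
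\[
  0 \to A \to A[1/g] \times A[1/g'] \to A[1/(gg')] \to 0
\]
is exact. Topologise the localisations by $A_0[f/g]$, $A_0[f'/g']$ and $A_0[f/g,f'/g']$. The injection is an embedding by Lemma \ref{embedding}, and the surjection is open by Lemma \ref{open}. We conclude as in \cite{BV} Lemma 2: an exact sequence of strict homomorphisms of first countable abelian groups stays exact under separated completion (\cite{Bou} III.2.12, Lemma 2).
\end{proof}

For uniform rings, the next lemma is proved in \cite{Mih}. We need the sheafy case.

\begin{lmm}
\label{Laurent}
Let $(B,B^+)$ be a sheafy affinoid ring, $b \in B$, and $F \in \{T-b,\ 1-bT\}$. Then multiplication by $F$ is an embedding $B\{T\} \to B\{T\}$.
\end{lmm}

\begin{proof}
The ring $B$ embeds in the product of its localisations on $\{|b| \leq 1\}$ and $\{|b| \geq 1\}$, and the same then holds for the Tate algebras. So it suffices to treat a complete Tate ring $B$ in which $b$ is power-bounded or has a power-bounded inverse. Up to a unit, $F$ is then $T-u$ or $1-uT$ with $u \in B^{\circ}$. Choose a ring of definition $B_0$ containing $u$ and $\varpi$. Since $F$ is not a zero divisor in $(B_0/\varpi)[T]$, the preimage of $B_0\{T\}$ under multiplication by $F$ is $B_0\{T\}$.
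\end{proof}

\begin{thm}
\label{two charts}
Suppose that $A$ is uniform and that $X$ is covered by two sheafy (resp.\ stably uniform) rational subsets $U$ and $U'$. Then $(A,A^+)$ is sheafy (resp.\ stably uniform).
\end{thm}

\begin{proof}
In both cases $U$ and $U'$ are sheafy, by Theorem \ref{Mihara}. We show that the sequence
\[
  C(W) \colon \quad 0 \to A_W \to A_{W \cap U} \times A_{W \cap U'} \to A_{W \cap U \cap U'} \to 0
\]
is exact for every rational subset $W$. For $W = X$ this is Theorem \ref{acyclicity}.

Assume that $C(W)$ is exact. Let $b \in A_W$, and let $W' \subset W$ be defined by $|b| \leq 1$ or by $|b| \geq 1$. Put $F = T-b$ or $F = 1-bT$ accordingly. By the open mapping theorem, $C(W)$ is strict, so it stays exact and strict when each term $B$ is replaced by $B\{T\}$. Multiplication by $F$ is an embedding on the last two terms by Lemma \ref{Laurent}, and hence also on the first. In particular, the three ideals $FB\{T\}$ are closed, so the quotients $B\{T\}/(F)$ are the terms of $C(W')$. The snake lemma shows that $C(W')$ is exact.

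Every rational subset $X(f/g)$ is reached from $X$ in finitely many such steps. Indeed, it lies in $\{|\varpi^{-n}g| \geq 1\}$ for large $n$. There $g$ is invertible, and we impose the conditions $|f_i/g| \leq 1$ one at a time.

Hence every $C(W)$ is exact and strict. On the basis of rational subsets, $\Opn_X$ is therefore the kernel of a morphism of sheaves of topological groups, so it is a sheaf. If $U$ and $U'$ are stably uniform, then each $A_W$ is a closed subring of a uniform ring, and is uniform.
\end{proof}

\begin{lmm}
\label{Zariski}
Let $(B,B^+)$ be an affinoid ring, and let $b_0,\ldots,b_n \in B^+$ generate the unit ideal of $B^+$. If the subsets $V_i = \{|b_i| = 1\}$ are sheafy (resp.\ stably uniform), then so is $(B,B^+)$.
\end{lmm}

\begin{proof}
Choose a ring of definition $B_0 \ni \varpi$ which contains the $b_i$ and in which they generate the unit ideal. Then $B_{V_i}$ is obtained from the $\varpi$-adic completion of $B_0[1/b_i]$ by inverting $\varpi$, and similarly for $V_i \cap V_j$. Apply Zariski descent to the rings $B_0/\varpi^m$, pass to the limit, and invert $\varpi$. This shows that $B$ is the equaliser of $\prod_i B_{V_i} \rightrightarrows \prod_{i,j} B_{V_i \cap V_j}$, and the topologies agree by the open mapping theorem. The same applies to every rational localisation of $B$. We conclude as in the last paragraph of the preceding proof.
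\end{proof}

For an affinoid ring over $(k,O_k)$, the valuation ring of each point has a residue field containing $\tilde{k}$. We call the supremum of the transcendence degrees of these fields over $\tilde{k}$ the {\it dimension} of the affinoid ring.

\begin{crl}
\label{dimension one}
Let $(A,A^+)$ be a uniform affinoid ring over $(k,O_k)$ of dimension at most one. If $X$ is covered by sheafy (resp.\ stably uniform) rational subsets, then $(A,A^+)$ is sheafy (resp.\ stably uniform).
\end{crl}

\begin{proof}
We may assume that the covering is $(X(f/f_i))_i$ with $f = (f_0,\ldots,f_n)$. Reducing $(f_0(\xi) : \cdots : f_n(\xi))$ modulo the maximal ideal of the valuation ring of $\xi$ defines a map $r \colon X \to \mathbb{P}^n_{\tilde{k}}$. For a form $G$ of degree $d \geq 1$ over $O_k$, the preimage of the non-vanishing locus of its reduction is the rational subset
\[
  V_G = \{ |f^{\alpha}| \leq |G(f)| \text{ for all monomials } f^{\alpha} \text{ of degree } d \}.
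\]
So $r$ is spectral, and every point of the closure of $r(X)$ is a specialisation of a point of $r(X)$ (\cite{Sta} Tags 0A2S and 0903). By hypothesis, this closure has dimension at most one. By prime avoidance, there are two forms of positive degree without a common zero on it. Lifting them, we obtain $X = V_G \cup V_{G'}$.

The elements $f^{\alpha}/G(f)$ generate the unit ideal of $A_{V_G}^+$. Their $d$-th powers are non-constant monomials in the $b_i = f_i^d/G(f)$, so the $b_i$ generate it too. The subset $\{|b_i| = 1\}$ of $V_G$ lies in $X(f/f_i)$. By Lemma \ref{Zariski}, $V_G$ is sheafy (resp.\ stably uniform), and so is $V_{G'}$. Now apply Theorem \ref{two charts}.
\end{proof}

\section{Locality of Perfectoidness}

We construct the main example in \S \ref{Negative 2}, and determine in \S \ref{Affirmative 2} the exact range in which Question \ref{question 2} holds in positive characteristic.

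\subsection{Negative Facts}
\label{Negative 2}

Fix a prime $p$. Let $P = k\{x^{1/p^{\infty}},y^{1/p^{\infty}}\}$ be the completion of $k[x^{1/p^{\infty}},y^{1/p^{\infty}}]$ for the Gauss norm, and put $s = y^{1/p}$. When $P$ is perfectoid it has no non-zero bounded $k$-derivation, so the construction of \S \ref{Negative 1} is not available. We keep the identity (\ref{identity}), and use it to adjoin generators step by step. At each step a linear functional, supported at a single point, shows that $s$ is still at distance $1$ from the algebra generated so far. To treat the chart $Y_g$, this point has to lie outside $Y_g$, so it must be moved from one step to the next.

The letters $q$ and $q'$ denote powers of $p$ greater than $1$. We put $R_q = k[x,y^{1/q}]$, and write $v = y^{1/q}$ when $q$ is understood.

\begin{dfn}
Let $B = R_q[w_1,\ldots,w_m]$ be a polynomial ring over $R_q$ with $m \geq 0$. Let $a$ be a finite family in the unit ball $B^{\circ}$, and let $c \in \{0,\varpi\}$. We say that $a$ is {\it separated at $c$ in $B$} if there is a $k$-linear map $\lambda \colon B \to k$ such that:
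\begin{itemize}
\item[(S1)] $|\lambda(b)| \leq \|b\|$ for all $b \in B$, and $|\lambda(s)| = 1$.
\item[(S2)] $\lambda$ vanishes on the subalgebra $k[x,y,a]$.
\item[(S3)] $\lambda$ vanishes on the ideal $(x-c,v,w_1,\ldots,w_m)^N$ for some $N \geq 1$.
\end{itemize}
\end{dfn}

Conditions (S1) and (S2) imply that $\|s - b\| \geq 1$ for all $b \in k[x,y,a]$. In the next three proofs, $\lambda$ and $N$ are those given by the hypothesis. The first lemma replaces the auxiliary variables by roots of $y$. It is what keeps the example two-dimensional.

\begin{lmm}
\label{elimination}
Suppose that $a$ is separated at $c$ in $B = R_q[w_1,\ldots,w_m]$. Then there are $q' \geq q$ and an $R_q$-algebra homomorphism $\sigma \colon B \to R_{q'}$ of norm at most $1$ such that $\sigma(a)$ is separated at $c$ in $R_{q'}$. If $m \geq 1$, then one can take $q' > q$.
\end{lmm}

\begin{proof}
Choose a power $L \geq 2N$ of $p$. Put $q' = qL^m$ and $\sigma(w_i) = v^{1+L^{-i}}$. Then $\sigma(v^j w^{\alpha}) = v^{\epsilon(j,\alpha)}$, where
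\[
  \epsilon(j,\alpha) = j + |\alpha| + \sum_{i=1}^{m} \alpha_i L^{-i}, \qquad j + |\alpha| \leq \epsilon(j,\alpha) \leq 2(j + |\alpha|).
\]
Suppose that $j + |\alpha| < N$ and $\epsilon(j',\alpha') = \epsilon(j,\alpha)$. Then $j' + |\alpha'| < 2N \leq L$. So both $\alpha$ and $\alpha'$ give the base $L$ digits of the fractional part of $\epsilon(j,\alpha)$. It follows that $(j',\alpha') = (j,\alpha)$.

Hence there is a $k[x]$-linear map $\tau \colon R_{q'} \to B$ which sends $v^{\epsilon(j,\alpha)}$ to $v^j w^{\alpha}$ when $j + |\alpha| < N$, and sends every other power of $y^{1/q'}$ to $0$. It has norm at most $1$. By the uniqueness just proved, $\tau\sigma$ fixes $v^jw^{\alpha}$ when $j + |\alpha| < N$ and kills it otherwise. Therefore $\lambda\tau\sigma = \lambda$, and $\lambda\tau$ satisfies (S1) and (S2) for $\sigma(a)$. It vanishes on the ideal $((x-c)^N,v^{2N})$ of $R_{q'}$, which gives (S3).
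\end{proof}

The second lemma moves the point, at the cost of an arbitrarily small perturbation of the generators.

\begin{lmm}
\label{moving}
Suppose that $a = (a_1,\ldots,a_m)$ is separated at $c$ in $R_q$. Let $c' \in \{0,\varpi\}$ and $M \geq 1$. Then there are $q' \geq q$ and a family $(a'_1,\ldots,a'_m)$ which is separated at $c'$ in $R_{q'}$ and satisfies $a'_i - a_i \in \varpi^M P^{\circ}$ for all $i$.
\end{lmm}

\begin{proof}
By Lemma \ref{elimination}, it suffices to show that $(a_i + \varpi^M w_i)_i$ is separated at $c'$ in $B = R_q[w_1,\ldots,w_m]$. Let $G$ be the $k[x,y]$-algebra generated by this family. Extend $\lambda$ to $B$ by first substituting $w_i = 0$. The extension satisfies (S1), and vanishes on $G$ and on $(x-c,v,w)^N$.

Let $a_{i,0} \in k[x]$ be the value of $a_i$ at $v = 0$, and put $t_i = w_i + \varpi^{-M}(a_i - a_{i,0})$. Then $B$ is the polynomial ring $k[x,v,t]$, and the ideals $(v,t)$ and $(v,w)$ coincide. Since $a_i + \varpi^M w_i = a_{i,0} + \varpi^M t_i$, we have $G = k[x,v^q,t]$. Expand each $b \in B$ as $\sum_{j,\alpha} \pi_{j,\alpha}(b) v^j t^{\alpha}$ with $\pi_{j,\alpha}(b) \in k[x]$. We keep the original norm on $B$. Each $\pi_{j,\alpha}$ is bounded for it, because it is $k[x]$-linear and kills all but finitely many monomials in $v$ and $w$.

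Let $\Xi$ be the finite set of $(j,\alpha)$ with $q \nmid j$ and $j + |\alpha| < N$. For $(j,\alpha) \in \Xi$, the map $\pi_{j,\alpha}$ vanishes on $G + (v,w)^N$. For $(j,\alpha) \notin \Xi$, the functional $\lambda$ vanishes on $k[x] v^j t^{\alpha}$. Hence
\[
  \lambda = \sum_{(j,\alpha) \in \Xi} \mu_{j,\alpha} \circ \pi_{j,\alpha}, \qquad \text{where } \mu_{j,\alpha}(\varphi) = \lambda(\varphi v^j t^{\alpha}) \text{ for } \varphi \in k[x].
\]
Each $\mu = \mu_{j,\alpha}$ vanishes on $(x-c)^N k[x]$. As $|c - c'| < 1$, we obtain
\[
  \mu((x-c')^n) = \sum_{i < N} \binom{n}{i} (c-c')^{n-i} \mu((x-c)^i) \longrightarrow 0 \qquad (n \to \infty).
\]
Let $\mu^{(L)}$ agree with $\mu$ on $(x-c')^n$ for $n < L$, and vanish on $(x-c')^n$ for $n \geq L$. The powers of $x - c'$ form an orthonormal basis of $k[x]$, so $\mu^{(L)} \to \mu$ in operator norm. Put $\lambda' = \sum_{\Xi} \mu_{j,\alpha}^{(L)} \circ \pi_{j,\alpha}$, with $L$ so large that $\|\lambda' - \lambda\| < 1$. Then $\lambda'$ satisfies (S1). It vanishes on $G$, on $(v,w)^N$ and on $(x-c')^L B$, which gives (S2) and (S3) at $c'$.
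\end{proof}

The third lemma makes a given root of $y$ available on a given chart.

\begin{lmm}
\label{adjoining}
Let $g \in \Gamma$ have companion $h$ and centre $c$. Suppose that $a$ is separated at $c$ in $R_q$. Then there are $N \geq 1$, $q' > q$ and $a',a'' \in R_{q'}^{\circ}$ such that $(a,a',a'')$ is separated at $c$ in $R_{q'}$ and
\[
  y^{1/q} = a' - (h/g)^N a''.
\]
\end{lmm}

\begin{proof}
The elements $v + h^N w$ and $g^N w$ of $R_q[w]$ satisfy the required identity. By Lemma \ref{elimination}, it suffices to show that $(a,\ v + h^N w,\ g^N w)$ is separated at $c$ in $R_q[w]$.

The monomials $z$ in $x-c$ and $v$ form an orthonormal basis of $R_q$, and $g$ and $h$ are two coprime such monomials. Define a $k$-linear map $\lambda' \colon R_q[w] \to k$ by
\[
  \lambda'(z w^i) =
  \begin{cases}
    \lambda\left( (z/h^{Ni}) (-v)^i \right) & \text{if } h^{Ni} \text{ divides } z, \\
    0 & \text{otherwise.}
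  \end{cases}
\]
It extends $\lambda$ and satisfies (S1). If $\lambda'(zw^i) \neq 0$, then $i + \deg(z/h^{Ni}) < N$. This leaves finitely many monomials $zw^i$, so (S3) holds.

On the subring $R_q[h^N w]$, the map $\lambda'$ is the substitution $h^N w \mapsto -v$ followed by $\lambda$. This substitution sends $k[x,y,a,v + h^N w]$ into $k[x,y,a]$, so $\lambda'$ vanishes on $k[x,y,a,v + h^N w]$. If $g^N$ and $h^{Ni}$ both divide $z$, then $g^N$ divides $z/h^{Ni}$. Since $\lambda$ vanishes on $g^N R_q$, the map $\lambda'$ vanishes on the ideal $g^N R_q[w]$. These two facts give (S2).
\end{proof}

We can now prove the main result. The notation $X$, $Y$, $X_g$ and $Y_g$ is that of \S \ref{Locally Full}.

\begin{thm}
\label{main}
There is a closed subalgebra $A$ of $P = k\{x^{1/p^{\infty}},y^{1/p^{\infty}}\}$ which contains $k\{x^{1/p^{\infty}},y\}$, does not contain $y^{1/p}$, and is locally full in $P$. Consequently:
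\begin{itemize}
\item[(i)] The norm of $A$ is multiplicative, and $(A,A^{\circ})$ is uniform of dimension two.
\item[(ii)] The map $Y \to X$ is a homeomorphism, and $(A_{X_g},A_{X_g}^+) = (P_{Y_g},P_{Y_g}^+)$ for $g = x,\ x-\varpi,\ y$.
\item[(iii)] The \v{C}ech complex (\ref{Cech}) is not exact, and $(A,A^{\circ})$ is not sheafy.
\end{itemize}
\end{thm}

\begin{proof}
Let $g_1,g_2,\ldots$ run periodically through $\Gamma$, with companions $h_m$ and centres $c_m$. We construct families $a^{(m)} = (a^{(m)}_1,\ldots,a^{(m)}_{2m})$ and integers $M_m$ by induction. The empty family $a^{(0)}$ is separated at $0$ in $R_p$, by the functional which takes the coefficient of the monomial $s$. Put $M_0 = 1$.

Given $a^{(m-1)}$, apply Lemma \ref{moving} with $M = M_{m-1}$. This gives a family which is separated at $c_m$ in some $R_{q_m}$. Apply Lemma \ref{adjoining} to it with $g = g_m$, and let $a^{(m)}$ and $N_m$ be the resulting family and exponent. Finally put $M_m = M_{m-1} + N_m q_m + m$. The sequences $(q_m)$ and $(M_m)$ are strictly increasing. Hence $a_i = \lim_m a_i^{(m)}$ exists in $P^{\circ}$ for each $i$, and for all $m \geq 1$ we have:
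\begin{itemize}
\item[(a)] $a_i^{(m)} \in O_k[x,y^{1/q_m}]$ for $i \leq 2m-2$.
\item[(b)] $y^{1/q_m} = a_{2m-1}^{(m)} - (h_m/g_m)^{N_m} a_{2m}^{(m)}$.
\item[(c)] $\|s - b\| \geq 1$ for all $b \in k[x,y,a^{(m)}]$.
\item[(d)] $a_i - a_i^{(m)} \in \varpi^{M_m} P^{\circ}$ for $i \leq 2m$.
\end{itemize}
Put $S = k\{x^{1/p^{\infty}},y\}$, and let $A$ be the closure of $S[a_1,a_2,\ldots]$ in $P$.

\medskip
We show that $s \notin A$. Otherwise $\|s - F(a_1,\ldots,a_r)\| < 1$ for some polynomial $F$ over $k[x^{1/p^{\infty}},y]$. By (d), we then have $\|s - F(a_1^{(m)},\ldots,a_r^{(m)})\| < 1$ for large $m$. Consider the projection of $P$ which deletes the monomials whose exponent of $x$ is not an integer. It has norm $1$, fixes $s$, and is linear over $k[x,y^{1/p^{\infty}}]$. So it sends $F(a_1^{(m)},\ldots,a_r^{(m)})$ into $k[x,y,a^{(m)}]$. This contradicts (c).

\medskip
It remains to check the conditions of Lemma \ref{criterion}. Fix $g \in \Gamma$ with companion $h$. For an index $m$ with $g_m = g$, we drop the subscript from $q_m$, $N_m$ and $M_m$, and put
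\[
  v = y^{1/q}, \qquad v' = a_{2m-1} - (h/g)^N a_{2m} \in A^{\circ}[\Gamma/g].
\]
By (b) and (d),
\begin{equation}
\label{approximation}
  g^N v' \in A^{\circ}, \qquad g^N v' - g^N v \in \varpi^M P^{\circ}.
\end{equation}
Since $M > N$ and $\varpi/g \in P^{\circ}[\Gamma/g]$, this gives $v - v' \in \varpi P^{\circ}[\Gamma/g]$. Thus the ring $A^{\circ}[\Gamma/g] + \varpi P^{\circ}[\Gamma/g]$ contains $y^{1/q}$ for arbitrarily large $q$. It also contains $S^{\circ}$ and $\varpi P^{\circ}$, and hence all of $P^{\circ}$. This is condition (i) of Lemma \ref{criterion}.

For condition (ii), let $b \in A$ and $j \geq 0$ satisfy $b/g^j \in P^{\circ}[\Gamma/g]$. We have to show that $b/g^j \in A^{\circ}[\Gamma/g]$. Changing $b$ by an element of $\varpi^j A^{\circ}$ affects neither statement. So we may assume that $b = \varpi^{-l} F(a_1,\ldots,a_r)$, where $l \geq 0$ and $F$ is a polynomial over $S^{\circ}$. Choose $m$ with $g_m = g$, $2m - 2 \geq r$ and $m \geq l + j$. Put $n = Nq$, so that $M - l \geq n + j$. By (a), we can write
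\[
  b_0 := \varpi^{-l} F(a_1^{(m)},\ldots,a_r^{(m)}) = \sum_{i=0}^{q-1} u_i v^i, \qquad u_i \in \varpi^{-l} S^{\circ}.
\]
By (d), $b - b_0 \in \varpi^{n+j} P^{\circ}$. In particular, $b_0/g^j \in P^{\circ}[\Gamma/g]$.

The elements $y^{\delta}$ with $\delta \in \Z[1/p] \cap [0,1)$ form an orthonormal basis of $P$ over $S$. Taking the coefficient of $v^i$ defines an $S[1/g]$-linear map $P[1/g] \to S[1/g]$ which sends $P^{\circ}[\Gamma/g]$ into $S^{\circ}[\Gamma/g]$. Hence $u_i/g^j \in S^{\circ}[\Gamma/g]$. Put $b' = \sum_{i<q} u_i (v')^i$. Then $b'/g^j \in A^{\circ}[\Gamma/g]$.

For $i < q$, (\ref{approximation}) shows that $g^n (v')^i = g^{N(q-i)} (g^N v')^i$ lies in $A^{\circ}$ and is congruent to $g^n v^i$ modulo $\varpi^M P^{\circ}$. Therefore $g^n b' \in A$ and $g^n(b' - b_0) \in \varpi^{M-l} P^{\circ} \subset \varpi^{n+j} P^{\circ}$. We deduce that
\[
  g^n (b - b') \in A \cap \varpi^{n+j} P^{\circ} = \varpi^{n+j} A^{\circ}.
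\]
So $(b - b')/g^j \in (\varpi/g)^{n+j} A^{\circ} \subset A^{\circ}[\Gamma/g]$, and hence $b/g^j \in A^{\circ}[\Gamma/g]$. Thus $A$ is locally full in $P$.

\medskip
Assertions (ii) and (iii) of the theorem now follow from Lemma \ref{not sheafy}, and the norm of $A$ is the restriction of the Gauss norm. By (ii), $A$ and $P$ have the same dimension. The dense subring $k[x^{1/p^{\infty}},y^{1/p^{\infty}}]$ of $P$ is integral over $k[x,y]$, so this dimension is at most two, and the Gauss point attains two.
\end{proof}

\begin{crl}
\label{answer}
Over every perfectoid field, there is a uniform affinoid algebra of dimension two whose spectrum is covered by three affinoid perfectoid rational subsets, and which is neither sheafy nor perfectoid.
\end{crl}

\begin{proof}
Apply Theorem \ref{main} with $p$ the residue characteristic. Then $P$ is perfectoid, and so are the rings $A_{X_g} = P_{Y_g}$ by Theorem \ref{Scholze}. By the same theorem, the non-sheafy ring $A$ is not perfectoid.
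\end{proof}

\subsection{Affirmative Facts}
\label{Affirmative 2}

In characteristic zero, \S \ref{Affirmative 1} gives stable uniformity for two perfectoid charts or in dimension one, and we make no claim about perfectoidness. In positive characteristic, the results combine into a complete answer.

\begin{crl}
\label{threshold}
Suppose that $k$ is perfectoid of positive characteristic. For integers $n \geq 1$ and $d \geq 0$, the following are equivalent:
\begin{itemize}
\item[(i)] Every uniform affinoid ring over $(k,O_k)$ of dimension at most $d$ whose spectrum is covered by at most $n$ affinoid perfectoid rational subsets is perfectoid.
\item[(ii)] Every such affinoid ring is sheafy.
\item[(iii)] $n \leq 2$ or $d \leq 1$.
\end{itemize}
The equivalence of (ii) and (iii) holds over every perfectoid field.
\end{crl}

\begin{proof}
Over any perfectoid field, (i) implies (ii) by Theorem \ref{Scholze}, and (ii) implies (iii) by Corollary \ref{answer}. Assume (iii). Perfectoid rational subsets are stably uniform, so the affinoid ring is stably uniform by Theorem \ref{two charts} or Corollary \ref{dimension one}. This gives (ii) by Theorem \ref{Mihara}. In positive characteristic, it gives (i) by Theorem \ref{char p}.
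\end{proof}

\end{document}
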